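\documentclass[10pt]{amsart}
\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage[breaklinks,colorlinks,citecolor=teal,linkcolor=teal,urlcolor=teal]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{ques}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\FF}{\mathfrak F}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Td}{\operatorname{Td}}

\title[Projective bundles with equal Chern classes]{On Gromov--Witten invariants of projective bundles with equal Chern classes}
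\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Statement of the main result}\label{s:statement}

Suppose that a torus $T=(\C^*)^m$, $m\geq 0$, acts on a smooth complex projective variety $Y$. Take two equivariant vector bundles $V_1,V_2$ of rank $r$ on $Y$ whose equivariant Chern classes agree. Write $\Pp(V_i)$ for the bundle of lines in $V_i$, and put $h=c_1(\sO(1))$. The $H_T^*(Y)$-algebra $H^*_T(\Pp(V_i))$ is generated by $h$, with the single relation $\sum_k c_k(V_i)h^{r-k}=0$. Hence there is a unique isomorphism of $H_T^*(Y)$-algebras
\[
 \FF:H_T^*(\Pp(V_1))\longrightarrow H_T^*(\Pp(V_2)),\qquad \FF h=h .
\]
A numerical curve class on a projective bundle over $Y$ is determined by its image in $N_1(Y)$ and its degree against $h$. Matching these two data gives a bijection $\FF:N_1(\Pp(V_1))\to N_1(\Pp(V_2))$. Equivalently, $(\FF D,\FF\beta)=(D,\beta)$ for all divisor classes $D$.

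\begin{thmx}[=Theorem \ref{t:main}]\label{t:a}
The genus zero $T$-equivariant descendant invariants of $\Pp(V_1)$ and $\Pp(V_2)$ correspond under $\FF$:
\[
 \langle\psi^{a_1}\sigma_1,\dotsc,\psi^{a_n}\sigma_n\rangle_{0,n,\beta}^{\Pp(V_1),T}
 =\langle\psi^{a_1}\FF\sigma_1,\dotsc,\psi^{a_n}\FF\sigma_n\rangle_{0,n,\FF\beta}^{\Pp(V_2),T}.
\]
\end{thmx}

When $Y$ has finitely many fixed points and finitely many one-dimensional orbits, this is the main theorem of Fan and Lee \cite[Theorem 4.2]{FL}. We give a short proof, which needs neither finiteness condition.

The Borel construction reduces the theorem to the case of the trivial torus. There we put \emph{both} projective bundles inside one product $Y\times\Pp^{k-1}$, as zero loci of sections of two globally generated bundles with the same Chern character. Each of the two virtual classes is then an Euler class capped with the virtual class of the product, and the classical Riemann--Roch theorem shows that the results agree.

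\subsection{Motivations}

Three earlier arguments lead to statements of this kind. Each of them determines the invariants of $\Pp(V)$ by a recursion or a formula, and then examines the input.

Fan and Lee \cite{FL} apply virtual localization to $\Pp(V)$, where fixed points and one-dimensional orbits need not be isolated. They characterize the Lagrangian cone by a recursion, and they match the recursions for $V_1$ and $V_2$ by deforming the bundles over each invariant curve of $Y$.

Fan \cite{Fan} proves the non-equivariant statement for any base and in all genera. He localizes on the space of stable maps to $\Pp(V\oplus\sO)$. An induction on genus and degree then solves the resulting graph sums in terms of twisted invariants of $Y$.

The closest work is that of Iritani and Koto \cite{IK}, extended to toric bundles in \cite{Ko} and to flag bundles in \cite{CFK}. They realize $\Pp(V)$ as a zero locus in $Y\times\Pp^{k-1}$. Combining the theorem of Kim, Kresch and Pantev \cite{KKP} with the quantum Riemann--Roch theorem \cite{CG}, they prove a mirror theorem for $\Pp(V)$. Their $I$-function determines the Lagrangian cone of $\Pp(V)$, and a second use of quantum Riemann--Roch shows that it depends only on the theory of $Y$ and on $c(V)$. They point out that this recovers the genus zero results of \cite{FL,Fan}.

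The observation of this note is that the two theories can be compared without computing either. We keep the first, geometric step of \cite{IK}, carry it out for $V_1$ and $V_2$ in the same ambient space, and compare the cycles there. Localization, Lagrangian cones, quantum Riemann--Roch, mirror theorems and reconstruction are then all unnecessary, and there is no induction. Beyond the foundations of the subject, the proof quotes two general results, Theorems \ref{t:kkp} and \ref{t:rr}. Neither concerns projective bundles or torus actions.

\subsection{Discussions}

The contribution here is the proof. The removal of the hypotheses on the action could also be obtained by combining \cite{Fan} or \cite{IK} with Lemma \ref{l:borel}. Those papers provide a way to compute the invariants, which our argument does not. It is also confined to genus zero, since Theorem \ref{t:kkp} is. On the other hand, it identifies the push-forwards of the virtual classes themselves. In view of \cite{Fan}, one may ask whether this persists.

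\begin{ques}
For the embeddings of Lemma \ref{l:embed}, does the conclusion of Theorem \ref{t:compare} hold in higher genus?
\end{ques}

\subsection{Acknowledgements}

The presentation of $\Pp(V)$ as a zero locus in Lemma \ref{l:embed}, and the idea of applying \cite{KKP} to it, are due to Iritani and Koto \cite{IK}. Fan \cite{Fan} already embeds twists of $V_1$ and $V_2$ in one trivial bundle, in order to treat fiber classes. Applying Riemann--Roch to a universal curve goes back to Mumford \cite{Mu}, and is the starting point of \cite{CG}. Viewing equivariant invariants as fiberwise invariants of the Borel construction goes back to Givental and Kim \cite{GK}.

\section{Preliminaries on genus zero Gromov--Witten theory}

Homology, cohomology and Chow groups have rational coefficients. Insertions with complex or localized coefficients are covered by linearity.

For a smooth projective variety $X$ and $\beta\in N_1(X)$, let $M=\bM_{0,n}(X,\beta)$, with universal curve $\pi$ and universal map $f$. We recall the definition of the virtual class \cite{Be,BF,Kr}. The intrinsic normal cone $\fC(X)$ of $M$, relative to the stack of prestable curves, is a closed substack of the vector bundle stack $\fE(X)=h^1/h^0(R\pi_*f^*TX)$. Then $[M]^{\vir}$ is the unique Chow class whose pull-back to $\fE(X)$ is $[\fC(X)]$, and
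\[
 \langle\psi^{a_1}\sigma_1,\dotsc,\psi^{a_n}\sigma_n\rangle_{0,n,\beta}^{X}
 =\int_{[M]^{\vir}}\prod_{j=1}^n\psi_j^{a_j}\ev_j^*\sigma_j .
\]

\subsection{Equivariant theory}

Let $T$ act on $X$. For $N\geq 1$, put $U=(\C^{N+1}\setminus\{0\})^m$ and $B=U/T=(\Pp^N)^m$. For a space, stack or bundle $Z$ with a $T$-action, write $Z_B=(Z\times U)/T$. This is a Zariski locally trivial fibration over $B$ with fiber $Z$. A class $\sigma\in H_T^*(Z)$ restricts to a class $\sigma_B\in H^*(Z_B)$.

Every line bundle on $X$ has a positive power which is linearizable \cite[Corollary 1.6]{MFK}, and this power extends to $X_B$. It follows that the smooth variety $X_B$ is projective, and that the inclusion of a fiber induces an injection $N_1(X)\to N_1(X_B)$. We denote it by $\beta\mapsto\beta_B$.

By definition \cite{EG,GP}, the equivariant virtual class of $M$ is represented on $M_B$ by the class whose pull-back to $\fE(X)_B$ is $[\fC(X)_B]$. The equivariant invariants $\langle\,\cdots\rangle^{X,T}_{0,n,\beta}$ lie in $H_T^*(\mathrm{pt})=\Q[\lambda_1,\dotsc,\lambda_m]$. Their images in
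\[
 H^*(B)=\Q[\lambda_1,\dotsc,\lambda_m]/(\lambda_1^{N+1},\dotsc,\lambda_m^{N+1})
\]
are obtained by capping this class with the insertions and pushing forward along $M_B\to B$. In genus zero they are ordinary invariants of $X_B$. We include a proof of this standard fact.

\begin{lem}\label{l:borel}
For $n\geq 1$, $\sigma_1,\dotsc,\sigma_n\in H_T^*(X)$ and $b\in H^*(B)$,
\[
 \int_B b\cup\langle\psi^{a_1}\sigma_1,\dotsc,\psi^{a_n}\sigma_n\rangle_{0,n,\beta}^{X,T}
 =\langle\psi^{a_1}b\,(\sigma_1)_B,\psi^{a_2}(\sigma_2)_B,\dotsc,\psi^{a_n}(\sigma_n)_B\rangle_{0,n,\beta_B}^{X_B}.
\]
As $N$ and $b$ vary, these numbers determine the equivariant invariant.
\end{lem}

\begin{proof}
The last sentence follows from Poincar\'e duality on $B$.

A family of stable maps of class $\beta_B$ has degree zero over $B$, so its composition with $X_B\to B$ factors through the base of the family. Thus $\bM_{0,n}(X_B,\beta_B)=M_B$, compatibly with evaluation maps and cotangent lines. It remains to identify the two virtual classes on this stack.

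The inclusion $(TX)_B\subset T(X_B)$ of the vertical tangent bundle induces a morphism $u:\fE(X)_B\to\fE(X_B)$ over $M_B$. It suffices to show that $u$ is smooth and that $u^{-1}\fC(X_B)=\fC(X)_B$. Both assertions are local on $B$. Over an open set $B'$ trivializing $U\to B$, the target is $X\times B'$ and the moduli stack is $M\times B'$. Since $R\pi_*\sO=\sO$ in genus zero, the obstruction theory of $M\times B'$ is the direct sum of that of $M$ and the identity of $\Omega_{B'}$. So over $B'$ the inclusion $\fC(X_B)\subset\fE(X_B)$ is
\[
 \fC(X)\times[B'/TB']\ \subset\ \fE(X)\times[B'/TB'],
\]
and $u$ is the identity of $\fE(X)$ times the smooth map $B'\to[B'/TB']$. Both assertions follow.
\end{proof}

\subsection{Zero loci and Riemann--Roch}

No group acts in this subsection. A vector bundle $E$ on a smooth projective variety $P$ is \emph{convex} if $H^1(C,f^*E)=0$ for every genus zero stable map $f:C\to P$. In that case $E_{0,n,d}=\pi_*f^*E$ is a vector bundle on $\bM_{0,n}(P,d)$, and its formation commutes with base change. A globally generated bundle is convex, because $H^1(C,\sO_C)=0$ and $H^1$ is right exact on a curve.

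\begin{thm}[Kim--Kresch--Pantev \cite{KKP}]\label{t:kkp}
Let $E$ be convex, and let $\iota:X\hookrightarrow P$ be the zero scheme of a section of $E$ transverse to the zero section. Denote the induced embeddings of moduli stacks also by $\iota$. Then
\[
 \sum_{\iota_*\beta=d}\iota_*[\bM_{0,n}(X,\beta)]^{\vir}=e(E_{0,n,d})\cap[\bM_{0,n}(P,d)]^{\vir}.
\]
\end{thm}

This is formula (1) of \cite{KKP}. Degrees there are homology classes. Summing over those in a given numerical class gives the form above.

\begin{thm}[Riemann--Roch \cite{BFM}]\label{t:rr}
Every complex projective scheme $C$ carries a class $\Td(C)\in H_*(C)$ with the following property. For every morphism $\pi:C\to S$ to a smooth projective variety and every vector bundle $F$ on $C$,
\[
 \ch(R\pi_*F)\,\td(TS)\cap[S]=\pi_*\bigl(\ch(F)\cap\Td(C)\bigr).
\]
\end{thm}

We will not need to know what $\Td(C)$ is.

\section{A comparison of zero loci}

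\subsection{Statement}

The next theorem says that the class in Theorem \ref{t:kkp} depends on $E$ only through its Chern character.

\begin{thm}\label{t:compare}
Let $E_1,E_2$ be convex vector bundles on a smooth projective variety $P$, with $\ch(E_1)=\ch(E_2)$ in $H^*(P)$. Let $\iota_i:X_i\hookrightarrow P$ be the zero scheme of a transverse section of $E_i$. Then, for all $n$ and $d$,
\[
 \sum_{\iota_{1*}\beta=d}\iota_{1*}[\bM_{0,n}(X_1,\beta)]^{\vir}
 =\sum_{\iota_{2*}\beta=d}\iota_{2*}[\bM_{0,n}(X_2,\beta)]^{\vir}
 \quad\text{in } H_*(\bM_{0,n}(P,d)).
\]
\end{thm}

\subsection{Proof of Theorem \ref{t:compare}}

Put $M=\bM_{0,n}(P,d)$ and $F_i=(E_i)_{0,n,d}$. By Theorem \ref{t:kkp}, we must show that
\[
 e(F_1)\cap[M]^{\vir}=e(F_2)\cap[M]^{\vir}.
\]

Like any algebraic cycle on the proper Deligne--Mumford stack $M$, the class $[M]^{\vir}$ is a rational combination of classes $g_*[S]$, where $g:S\to M$ is a morphism from a smooth connected projective variety. Indeed, an integral closed substack has a finite cover by a scheme \cite[Th\'eor\`eme 16.6]{LMB}, to which one applies Chow's lemma and resolution of singularities. By the projection formula, it is enough to prove $e(g^*F_1)=e(g^*F_2)$ for each such $g$.

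The morphism $g$ is a family of stable maps $\pi:C\to S$, $f:C\to P$. The scheme $C$ is projective, and $g^*F_i=R\pi_*f^*E_i$ by convexity. Theorem \ref{t:rr} gives
\[
 \ch(g^*F_i)\,\td(TS)\cap[S]=\pi_*\bigl(f^*\ch(E_i)\cap\Td(C)\bigr).
\]
The right side does not depend on $i$. Since $\td(TS)$ is invertible, Poincar\'e duality on $S$ gives $\ch(g^*F_1)=\ch(g^*F_2)$. So the two bundles have the same rank and the same rational Chern classes, and hence the same Euler class. \qed

\section{Invariants of projective bundles}

We return to the setting of Section \ref{s:statement}. Thus $Y$ is any smooth projective $T$-variety, and $V_1,V_2$ are equivariant bundles of rank $r$ with the same Chern classes in $H_T^*(Y)$.

\begin{thm}\label{t:main}
For all $n\geq0$, $a_1,\dotsc,a_n\geq 0$, $\sigma_1,\dotsc,\sigma_n\in H_T^*(\Pp(V_1))$ and $\beta\in N_1(\Pp(V_1))$,
\[
 \langle\psi^{a_1}\sigma_1,\dotsc,\psi^{a_n}\sigma_n\rangle_{0,n,\beta}^{\Pp(V_1),T}
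 =\langle\psi^{a_1}\FF\sigma_1,\dotsc,\psi^{a_n}\FF\sigma_n\rangle_{0,n,\FF\beta}^{\Pp(V_2),T}.
\]
\end{thm}

We first construct the common ambient space, ignoring the action. Pull-backs from $Y$ are omitted from the notation.

\begin{lem}[cf.\ \cite{IK}]\label{l:embed}
There is a vector bundle $W$ on $Y$, containing both $V_1$ and $V_2$ as subbundles, such that the bundles $E_i=(W/V_i)\otimes\sO_P(1)$ on $P=\Pp(W)$ have the following properties:
\begin{enumerate}
\item $E_i$ is globally generated;
\item $\Pp(V_i)\subset P$ is the zero scheme of a transverse section of $E_i$;
\item $\ch(E_1)=\ch(E_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a sufficiently ample line bundle $L$ and large $k$, there are surjections $\sO_Y^{\oplus k}\to V_i^\vee\otimes L$ for both $i$. Dualizing makes $V_1$ and $V_2$ subbundles of $W=L^{\oplus k}$.

Under the identification $P=Y\times\Pp^{k-1}$, the line bundle $L\otimes\sO_P(1)$ is the pull-back of $\sO_{\Pp^{k-1}}(1)$. As $E_i$ is a quotient of $k$ copies of it, (1) holds.

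The composition $\sO_P(-1)\to W\to W/V_i$ is a section of $E_i$. In a local frame of $W$ extending one of $V_i$, it is given by the last $k-r$ homogeneous coordinates on the fibers. This proves (2).

Finally, $\ch(E_i)=e^h\,(\ch(W)-\ch(V_i))$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Suppose first that $T$ is trivial.} The embeddings $\iota_i:\Pp(V_i)\hookrightarrow P$ of Lemma \ref{l:embed} commute with the projections to $Y$ and satisfy $\iota_i^*h=h$. This has two consequences.
\begin{itemize}
\item The map $\iota_1^*$ on cohomology is surjective, and $\iota_2^*=\FF\circ\iota_1^*$. So we can choose $\tilde\sigma_j\in H^*(P)$ with $\iota_1^*\tilde\sigma_j=\sigma_j$ and $\iota_2^*\tilde\sigma_j=\FF\sigma_j$.
\item The maps $\iota_{i*}$ preserve the image in $N_1(Y)$ and the $h$-degree of a curve class. So they are injective on $N_1$, and $d:=\iota_{1*}\beta$ equals $\iota_{2*}\FF\beta$.
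\end{itemize}
Theorem \ref{t:compare} applies by Lemma \ref{l:embed}, and each of its sums has a single term:
\[
 \iota_{1*}[\bM_{0,n}(\Pp(V_1),\beta)]^{\vir}=\iota_{2*}[\bM_{0,n}(\Pp(V_2),\FF\beta)]^{\vir}.
\]
Composing a stable map with an embedding does not change its domain, so $\psi_j$ restricts to $\psi_j$. Integrating $\prod_j\psi_j^{a_j}\ev_j^*\tilde\sigma_j$ against both sides gives the theorem in this case.

\emph{Now let $T$ be arbitrary.} We have $\Pp(V_i)_B=\Pp((V_i)_B)$, where $(V_1)_B$ and $(V_2)_B$ are bundles with equal Chern classes on the smooth projective variety $Y_B$. The isomorphism $\FF$ for this pair is $H^*(B)$-linear. By its definition it sends $\sigma_B$ to $(\FF\sigma)_B$ and $\beta_B$ to $(\FF\beta)_B$. By the case just proved, the right side of the formula in Lemma \ref{l:borel} is the same for $(\Pp(V_1),\sigma_j,\beta)$ and $(\Pp(V_2),\FF\sigma_j,\FF\beta)$, for every $N$ and $b$. This proves the theorem for $n\geq 1$.

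If $n=0$, we may assume $\beta\neq0$, as otherwise both moduli stacks are empty. Choose an equivariant divisor class $D$ with $(D,\beta)\neq0$. Since $(\FF D,\FF\beta)=(D,\beta)$, the divisor equation $\langle D\rangle_{0,1,\beta}=(D,\beta)\langle\ \rangle_{0,0,\beta}$ reduces this case to $n=1$.
\end{proof}

\end{document}
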